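\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Op}{\operatorname{Op}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\numberwithin{equation}{section}

\title[Besov Kernels and Schur Multipliers]{Estimates for Besov Kernels and Schur Multipliers --- An Approach by Orthogonality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the two main estimates of McDonald, Scheckter and Sukochev for kernels and symbols in vector-valued Besov spaces. Both come from one elementary inequality for orthonormal systems, and no approximation theory is used. The Schatten class estimate is obtained for all $0<p\le2$, with constant one and without its lower order term. The Schur multiplier estimate is obtained as stated for $0<p\le1$. For $1<p<2$ we show that the stated estimate is false, and prove its sharp replacement.
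\end{abstract}

\maketitle

\section{Introduction}

Birman and Solomyak showed that smoothness of a function of two variables, in just one of those variables, controls both the singular values of the corresponding integral operator and the norm of the corresponding double operator integral \cite{BS77,BS03}. Their method was piecewise polynomial approximation on bounded domains. McDonald, Scheckter and Sukochev \cite{MSS} replaced the polynomials by wavelets, and obtained estimates on the whole line for Besov spaces of critical smoothness. Theirs are the simplest proofs of these estimates known to us.

The proof of the singular value estimate in \cite{MSS} still goes through approximation theory. The Besov class is identified with an approximation space for $n$-term wavelet sums, and the Schatten class with an approximation space for finite rank operators in the Hilbert--Schmidt norm. Each identification uses a discrete Hardy inequality in Lorentz spaces. The multiplier estimate has a separate proof.

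This note makes three points. First, all of the approximation theory can be omitted. The wavelets are orthonormal, so the squared norms of the coefficients of a kernel are weighted averages of its squared singular values, and the estimate follows by concavity. Secondly, the same inequality, applied in the other variable, gives the multiplier estimate. Thirdly, the multiplier theorem of \cite{MSS} needs a correction when $1<p<2$, and the argument supplies the correct statement.

\subsection{Overview of the results}
For $h\in L_2(\R^2)$, let $\Op(h)$ be the operator on $L_2(\R)$ given by $\Op(h)f(s)=\int_\R h(t,s)f(t)\,dt$. Write $(x\otimes y)(t,s)=x(t)y(s)$. The kernel $h$ has a \emph{Schmidt expansion}
\begin{equation}\label{schmidt}
h=\sum_m\mu_m\,u_m\otimes v_m,
\end{equation}
converging in $L_2(\R^2)$, where $(u_m)$ and $(v_m)$ are orthonormal systems and the numbers $\mu_m>0$ are the non-zero singular values of $\Op(h)$; see \cite{GK}. The operator is in the Schatten--von Neumann class $\mathcal L_p$ when
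\[
\|\Op(h)\|_p=\Big(\sum_m\mu_m^p\Big)^{1/p}<\infty.
\]
Besov spaces are defined through a fixed wavelet $\varphi$, as in \cite{MSS}; the definition is recalled in Section~\ref{besov}. Constants implied by $\lesssim$ depend only on $p$ and $\varphi$.

The first main result of \cite{MSS}, Theorem~1.3 there, is the bound
\[
\|\Op(k)\|_p\lesssim\|k\|_2+|k|_{\dot B^{1/p-1/2}_{p,p}(\R,L_2(\R))},\qquad 0<p\le2.
\]
In Section~\ref{singular} we prove it in the following form.

\begin{thm}\label{main}
Let $0<p\le2$ and $k\in L_2(\R^2)\cap\dot B^{1/p-1/2}_{p,p}(\R,L_2(\R))$. Then $\Op(k)\in\mathcal L_p$, and
\[
\|\Op(k)\|_p\le|k|_{\dot B^{1/p-1/2}_{p,p}(\R,L_2(\R))}.
\]
\end{thm}

A function $k\in L_\infty(\R^2)$ is an \emph{$\mathcal L_p$-Schur multiplier} if
\[
\|k\|_{\mathfrak M_p}=\sup\big\{\|\Op(kh)\|_p:h\in L_2(\R^2),\ \|\Op(h)\|_p\le1\big\}<\infty.
\]
The map $\Op(h)\mapsto\Op(kh)$ is the double operator integral with symbol $k$ associated with multiplication by the coordinate. For $0<p<2$ define $p^\flat$ by $1/p^\flat=1/p-1/2$. The next result is proved in Section~\ref{schur}.

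\begin{thm}\label{multiplier}
Let $0<p<2$ and $q=\min\{p,1\}$. Every $k\in L_\infty(\R^2)\cap\dot B^{1/p^\flat}_{p^\flat,q}(\R,L_\infty(\R))$ is an $\mathcal L_p$-Schur multiplier, and
\[
\|k\|_{\mathfrak M_p}\lesssim\|k\|_\infty+|k|_{\dot B^{1/p^\flat}_{p^\flat,q}(\R,L_\infty(\R))}.
\]
\end{thm}

For $p\le1$ this is the second main result of \cite{MSS}, Theorems~1.6 and~5.4 there. That result is stated with $q=p$ for all $0<p<2$, but its proof uses the $p$-triangle inequality, which requires $p\le1$. For $1<p<2$, Theorem~\ref{multiplier} is therefore weaker than the statement in \cite{MSS}. That statement is false in this range, as we show in Section~\ref{sharpness}.

\begin{thm}\label{sharp}
Let $0<p<2$ and $\min\{p,1\}<q<\infty$. There is a bounded function in $\dot B^{1/p^\flat}_{p^\flat,q}(\R,L_\infty(\R))$ which is not an $\mathcal L_p$-Schur multiplier.
\end{thm}

\begin{rmk}
The ingredients of the proofs have the following sources.
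\begin{enumerate}
\item The inequality for orthonormal systems, Lemma~\ref{orth}, is classical, and so is the concavity proof which we include; see \cite{McC} and \cite[Theorem~B]{HKZ}. Bishop \cite{Bis} applied a frame version, for $1\le p\le2$, to kernels in modulation spaces. Our observation is that this inequality replaces Sections~3 and~4 of \cite{MSS} and also gives the multiplier theorem.
\item The use of H\"older's inequality in \eqref{level} follows \cite[Theorem~5.1]{MSS}, which adapts an argument of Aleksandrov and Peller \cite{AP}. The splitting into residue classes, which we need only for $p>1$, appears in \cite[Corollary~5.2]{MSS}.
\item The averaging over many scales in Section~\ref{sharpness} is the familiar device for showing that points have zero capacity in critical Besov spaces with $q>1$.
\end{enumerate}
No result of \cite{MSS} is used below.
\end{rmk}

\section{Wavelet Series and Besov Kernels}\label{besov}

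Fix a continuous, compactly supported function $\varphi$ such that the functions
\[
\varphi_{j,l}(t)=2^{j/2}\varphi(2^jt-l),\qquad j,l\in\Z,
\]
form an orthonormal basis of $L_2(\R)$. Such wavelets exist with any finite order of smoothness \cite{Dau}. Let $E$ be $L_2(\R)$ or $L_\infty(\R)$. We regard $k(t,s)$ as an $E$-valued distribution in the variable $t$. Convergence in $\mathcal S'(\R,E)$ means convergence in $E$ after pairing with any Schwartz function of $t$.

\begin{defn}[{\cite[Definition~2.2]{MSS}}]
The space $\dot B^\alpha_{r,q}(\R,E)$ consists of those $k$ which admit an expansion
\begin{equation}\label{rep}
k=\sum_{j,l\in\Z}\big(\varphi_{j,l}\otimes c_{j,l}+P_{j,l}\big)\quad\text{in }\mathcal S'(\R,E),
\end{equation}
with $c_{j,l}\in E$ and with $E$-valued polynomials $P_{j,l}$, for which the sequence
\begin{equation}\label{weights}
w_j=2^{j(\alpha+1/2-1/r)}\Big(\sum_{l\in\Z}\|c_{j,l}\|_E^r\Big)^{1/r},\qquad j\in\Z,
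\end{equation}
lies in $\ell_q$. The infimum of $\|w\|_{\ell_q}$ over these expansions is denoted by $|k|_{\dot B^\alpha_{r,q}(\R,E)}$.
\end{defn}

In \cite{MSS} it is also assumed that $\alpha>\max\{1/r-1,0\}$ and that $\varphi\in C^N$ with $N>\alpha$. Our arguments do not need these restrictions.

The polynomials in \eqref{rep} are removed by the following lemma, whose second part replaces the appeal to \cite[Lemma~4.1.4]{MS} made in \cite{MSS}.

\begin{lem}\label{poly}
Suppose that \eqref{rep} holds, and consider $g=\sum_{j,l}\varphi_{j,l}\otimes c_{j,l}$.
\begin{enumerate}
\item If $k\in L_2(\R^2)$ and $\sum_{j,l}\|c_{j,l}\|_2^2<\infty$, then $k=g$.
\item If $k$ and $\sum_{j,l}|\varphi_{j,l}\otimes c_{j,l}|$ lie in $L_\infty(\R^2)$, then $k=g+1\otimes c$ for some $c\in L_\infty(\R)$.
\end{enumerate}
\end{lem}

\begin{proof}
The series for $g$ converges, in any order, in $L_2(\R^2)$ in case (1), and boundedly almost everywhere in case (2). For $\eta\in L_1(\R)\cap L_2(\R)$, put
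\[
F(t)=\int_\R(k-g)(t,s)\eta(s)\,ds.
\]
Subtracting the series for $g$ from \eqref{rep} shows that $F$ is a limit of polynomials in $\mathcal S'(\R)$. Its Fourier transform is therefore supported in $\{0\}$, so $F$ is a polynomial. In case (1), $F$ is square integrable, and so $F=0$. In case (2), $F$ is bounded, and so it equals the constant $\int_0^1F=\int_\R c\eta$, where $c(s)=\int_0^1(k-g)(t,s)\,dt$. Since $\eta$ is arbitrary, both claims follow.
\end{proof}

\section{Singular Values of Integral Operators}\label{singular}

Both estimates rest on the next lemma.

\begin{lem}\label{orth}
Let $0<p\le2$, let $(x_n)$ be an orthonormal system in $L_2(\R)$, and let $y_n\in L_2(\R)$ satisfy $\sum_n\|y_n\|_2^p<\infty$. If $h=\sum_nx_n\otimes y_n$, or if $h=\sum_ny_n\otimes x_n$, then
\[
\|\Op(h)\|_p^p\le\sum_n\|y_n\|_2^p.
\]
\end{lem}

\begin{proof}
Both series converge in $L_2(\R^2)$, since $\ell_p\subset\ell_2$. Exchanging the variables does not change the numbers $\mu_m$ in \eqref{schmidt}, so consider the first series. By adding terms with $y_n=0$, we may assume that $(x_n)$ is a basis.

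Put $\theta_{m,n}=|\langle u_m,x_n\rangle|^2$. Then $\sum_n\theta_{m,n}=1$ by Parseval's identity, and $\sum_m\theta_{m,n}\le1$ by Bessel's inequality. Integrating \eqref{schmidt} against $\overline{x_n(t)}$ gives $y_n=\sum_m\mu_m\langle u_m,x_n\rangle v_m$. Since $\lambda\mapsto\lambda^{p/2}$ is concave and vanishes at zero,
\[
\sum_m\mu_m^p=\sum_n\sum_m\theta_{m,n}\mu_m^p
\le\sum_n\Big(\sum_m\theta_{m,n}\mu_m^2\Big)^{p/2}
=\sum_n\|y_n\|_2^p.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take any expansion \eqref{rep} with $w\in\ell_p$. For $\alpha=1/p-1/2$ and $r=p$, the power of $2$ in \eqref{weights} equals one, so $\sum_{j,l}\|c_{j,l}\|_2^p=\|w\|_{\ell_p}^p$. By Lemma~\ref{poly}(1) we have $k=\sum_{j,l}\varphi_{j,l}\otimes c_{j,l}$, and Lemma~\ref{orth} gives $\|\Op(k)\|_p\le\|w\|_{\ell_p}$. Now take the infimum over expansions.
\end{proof}

\begin{rmk}
Equality holds in Theorem~\ref{main} whenever the $c_{j,l}$ are pairwise orthogonal, since their non-zero norms are then the non-zero singular values of $\Op(k)$.
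\end{rmk}

\section{Schur Multipliers with Besov Symbols}\label{schur}

We need two more standard properties of $\mathcal L_p$. Multiplying a kernel by $1\otimes b$ composes its operator with multiplication by $b$, so
\begin{equation}\label{ideal}
\|\Op((1\otimes b)h)\|_p\le\|b\|_\infty\|\Op(h)\|_p.
\end{equation}
Also, if $\sum_nh_n$ converges in $L_2(\R^2)$ and $q=\min\{p,1\}$, then
\begin{equation}\label{triangle}
\Big\|\Op\Big(\sum_nh_n\Big)\Big\|_p^q\le\sum_n\|\Op(h_n)\|_p^q.
\end{equation}
For finite sums this is the triangle inequality, or the $p$-triangle inequality of McCarthy and Rotfel'd \cite{McC,Rot}. It extends to series by Fatou's lemma, because each singular value depends continuously on the kernel.

Of the wavelet we use only that it is bounded and compactly supported. Thus $A=\sup_t\sum_l|\varphi(t-l)|$ is finite, and
\begin{equation}\label{overlap}
\Big(\sum_l|\varphi_{j,l}|^2\Big)^{1/2}\le\sum_l|\varphi_{j,l}|\le A2^{j/2},\qquad j\in\Z.
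\end{equation}

\begin{proof}[Proof of Theorem~\ref{multiplier}]
Take any expansion \eqref{rep} with $w\in\ell_q$, where now
\[
w_j=2^{j/2}\Big(\sum_l\|c_{j,l}\|_\infty^{p^\flat}\Big)^{1/p^\flat}.
\]
Since $q\le1$, \eqref{overlap} gives $\sum_{j,l}|\varphi_{j,l}\otimes c_{j,l}|\le A\sum_jw_j\le A\|w\|_{\ell_q}$. So Lemma~\ref{poly}(2) applies, and $\|c\|_\infty\le\|k\|_\infty+A\|w\|_{\ell_q}$.

Let $h$ have the Schmidt expansion \eqref{schmidt}, with $\sum_m\mu_m^p\le1$. By dominated convergence,
\begin{equation}\label{product}
kh=(1\otimes c)h+\sum_{j,l}h_{j,l},\qquad h_{j,l}=(\varphi_{j,l}\otimes c_{j,l})h,
\end{equation}
in $L_2(\R^2)$, in any order of summation. We have
\[
h_{j,l}=(1\otimes c_{j,l})\sum_m(\mu_m\varphi_{j,l}u_m)\otimes v_m,
\]
and $\sum_l\|\varphi_{j,l}u_m\|_2^2\le A^22^j$ by \eqref{overlap}. Apply \eqref{ideal} and Lemma~\ref{orth}, with the orthonormal system $(v_m)$, and then H\"older's inequality in $l$, with $1/p=1/p^\flat+1/2$. This gives
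\begin{equation}\label{level}
\sum_l\|\Op(h_{j,l})\|_p^p
\le\sum_m\mu_m^p\sum_l\|c_{j,l}\|_\infty^p\|\varphi_{j,l}u_m\|_2^p
\le(Aw_j)^p.
\end{equation}

If $p\le1$, then applying \eqref{triangle} to \eqref{product} yields
\[
\|\Op(kh)\|_p^p\le\|c\|_\infty^p+A^p\|w\|_{\ell_p}^p\le\|k\|_\infty^p+2A^p\|w\|_{\ell_p}^p.
\]

If $1<p<2$, let $L$ be an integer larger than the diameter of $\supp\varphi$. Fix $j$, and let $l$ run through one residue class modulo $L$. The kernels $h_{j,l}$ are then supported in the disjoint sets $\supp\varphi_{j,l}\times\R$, so the first factors in all their Schmidt expansions together form an orthonormal system. By Lemma~\ref{orth} and \eqref{level}, the sum of these $\Op(h_{j,l})$ has $\mathcal L_p$-norm at most $Aw_j$. Summing over the classes and over $j$ by \eqref{triangle}, we get
\[
\|\Op(kh)\|_p\le\|c\|_\infty+LA\|w\|_{\ell_1}\le\|k\|_\infty+(L+1)A\|w\|_{\ell_1}.
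\]

In both cases, take the supremum over $h$ and the infimum over expansions.
\end{proof}

\section{Sharpness of the Third Index}\label{sharpness}

It remains to show that $q$ cannot be increased in Theorem~\ref{multiplier}. The preceding proofs do not depend on this section. Write $e_n(s)=e^{2\pi ins}$, and let $\chi$ be the indicator function of $[0,1]$, so that the functions $\chi e_n$ are orthonormal.

\begin{proof}[Proof of Theorem~\ref{sharp}]
\emph{The case $q>1$.} This includes $q=p\in(1,2)$. Choose $\gamma\in\mathbb C$ such that $\re(\gamma\varphi)>1$ somewhere, and call $\gamma\varphi(2^jt-l)$ an \emph{atom of level $j$}. A non-empty open set contains the support of an atom of every sufficiently large level. Hence, for $n=1,2,\dots$ in turn, we can choose atoms $\psi_{n,1},\dots,\psi_{n,2^n}$ with
\[
\supp\psi_{n,1}\subset(n,n+1),\qquad\supp\psi_{n,m+1}\subset\{\re\psi_{n,m}>1\},
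\]
in such a way that no level is used twice in the whole construction. Put
\[
f_n=2^{-n}\sum_{m=1}^{2^n}\psi_{n,m},\qquad k=\sum_{n\ge1}f_n\otimes e_n.
\]

This expresses $k$ as a wavelet series. Every subsum is bounded by $\|\gamma\varphi\|_\infty$, and only finitely many terms are non-zero on any bounded interval of $t$. So $k$ is bounded, and the series converges in $\mathcal S'(\R,L_\infty(\R))$. We have $w_j=|\gamma|2^{-n}$ at each of the $2^n$ levels used by $f_n$, and $w_j=0$ at unused levels. Therefore
\[
\sum_jw_j^q=|\gamma|^q\sum_{n\ge1}2^{n(1-q)}<\infty,
\]
and $k\in\dot B^{1/p^\flat}_{p^\flat,q}(\R,L_\infty(\R))$.

On the non-empty open set $U_n=\{\re\psi_{n,2^n}>1\}\subset(n,n+1)$, every $\psi_{n,m}$ has real part greater than one, so $|f_n|>1$ there. Choose a unit vector $u_n\in L_2(\R)$ vanishing off $U_n$. Since $p<2$, the function $\xi=\sum_nn^{-1/p}u_n$ lies in $L_2(\R)$. The operator $\Op(\xi\otimes\chi)$ has rank one, whereas
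\[
k\,(\xi\otimes\chi)=\sum_{n\ge1}n^{-1/p}(f_nu_n)\otimes(\chi e_n).
\]
Both families of factors on the right are orthogonal. The singular values of this kernel are therefore the numbers $n^{-1/p}\|f_nu_n\|_2\ge n^{-1/p}$, and they are not $p$-summable.

\emph{The case $p<q\le1$.} Put
\[
k=\sum_{j\ge1}\ \sum_{0\le l<2^j}(j2^j)^{-1/p}\,\varphi_{j,l}\otimes e_{2^j+l}.
\]
Here $w_j=j^{-1/p}$ for $j\ge1$, so $w\in\ell_q\subset\ell_1$. By \eqref{overlap} the series converges uniformly, and $k$ is a bounded element of the Besov space. Let $\xi$ be the indicator function of a bounded interval containing the supports of all these $\varphi_{j,l}$. The kernel $k\,(\xi\otimes\chi)$ has the singular value $(j2^j)^{-1/p}$ with multiplicity $2^j$, for each $j\ge1$. The sum of their $p$th powers is $\sum_j1/j=\infty$.
\end{proof}

\end{document}
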